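\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{mathrsfs,amsmath,amssymb}
\usepackage{fullpage}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{rem}[teo]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\id}{id}

\title{Singular part of the spectral distribution along the liberation process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the singular part of the spectral distribution of any self-adjoint polynomial in free unitary Brownian motions, with coefficients in a von Neumann algebra free from them. This part is the same at all times $t\in(0,\infty]$, and it lies below the distribution obtained by substituting arbitrary unitaries. In particular, the Lebesgue decomposition known for the free Jacobi process extends from two projections to any two positive operators. At $t=\infty$, we deduce that a non-constant self-adjoint polynomial in free variables with absolutely continuous laws has an absolutely continuous law. Finally, for two projections, we give an explicit bound on the density which does not depend on the initial pair.
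\end{abstract}
\maketitle

\section{Introduction}
Let $(\A,\tau)$ be a tracial $W^*$-probability space and $(U_t)_{t\geq0}$ a free unitary Brownian motion, free from two projections $P,Q\in\A$. The pair $(P,U_tQU_t^*)$ is Voiculescu's liberation of $(P,Q)$ (cf.\ \cite{Voi6}), and $PU_tQU_t^*P$ is the free Jacobi process of Demni \cite{Dem}. Its spectral distribution $\mu_t$ was described by Demni, Hamdi and Hmidi \cite{DHH} when $P=Q$ has trace $1/2$, and by Collins and Kemp \cite{CK} for any two projections of trace $1/2$. For arbitrary traces, Izumi and Ueda \cite{IU} found the atoms. Hamdi \cite[Theorem 1.1]{Ham} then proved that, for $t>0$,
\begin{equation}\label{hamdi}
\mu_t=(1-\min\{\tau(P),\tau(Q)\})\delta_0+\max\{\tau(P)+\tau(Q)-1,0\}\delta_1+\frac{\kappa_t(2\arccos\sqrt x)}{2\pi\sqrt{x(1-x)}}\one_{[0,1]}(x)dx
\end{equation}
with $\kappa_t$ bounded. The case of equal ranks was pursued in \cite{DH}. These works rest on a closed PDE for a transform of $\mu_t$, which comes from the relations $P^2=P$ and $Q^2=Q$.

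Formula \eqref{hamdi} says that the singular part of $\mu_t$ is, at every positive time, that of the free limit $\mu_P\boxtimes\mu_Q$. We show that this holds for any operators, in any number, and for any polynomial.

Let $\B\subset\A$ be a von Neumann subalgebra. Let $\mathbf U_t=(U_{1,t},\dots,U_{n,t})$ be free unitary Brownian motions, free from each other and from $\B$, and let $\mathbf U_\infty$ be Haar unitaries with the same freeness property. Let $F$ be a self-adjoint $q\times q$ matrix whose entries are finite sums of words
\[
b_0u_{i_1}^{\pm1}b_1\cdots u_{i_k}^{\pm1}b_k,\qquad b_j\in\B,
\]
in unitary indeterminates $u_1,\dots,u_n$. If $V$ is an $n$-tuple of unitaries in a tracial $W^*$-probability space containing $(\B,\tau)$, we write $\mu_V$ for the spectral distribution of $F(V)$, and we put $\mu_t=\mu_{\mathbf U_t}$. The singular part (atomic plus singular continuous) of a measure $\mu$ is denoted $\mu^s$. Our main result is the following.

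\begin{teo}\label{main}
For every $t\in(0,\infty]$ and every $V$, we have $\mu_t^s\leq\mu_V$. Consequently, for every $t>0$,
\[
\mu_t=\mu_\infty^s+\gamma_t,
\]
where $\gamma_t$ is a positive absolutely continuous measure.
\end{teo}

For the Jacobi process, this removes the assumption that the two operators are projections.

\begin{teo}\label{jacobi}
Let $A,B\geq0$ be non-scalar operators with laws $\mu_A,\mu_B$, and let $U_t$ be free from $\{A,B\}$. For every $t>0$, the spectral distribution of $A^{1/2}U_tBU_t^*A^{1/2}$ is
\[
\max\{\mu_A\{0\},\mu_B\{0\}\}\,\delta_0+\sum_{a,b>0}\max\{\mu_A\{a\}+\mu_B\{b\}-1,0\}\,\delta_{ab}+\gamma_t,
\]
with $\gamma_t$ absolutely continuous. If $A=P$ and $B=Q$ are projections, this is \eqref{hamdi}, and moreover $\|\kappa_t\|_\infty\leq\sqrt{1+4/t}$.
\end{teo}

Theorem \ref{main} also gives information on free variables, that is, at $t=\infty$. There, the singular continuous part was known to vanish for sums (Belinschi \cite{Bel2}), for products of positive variables (Ji \cite{Ji}), and for polynomials in semicircular variables (Shlyakhtenko and Skoufranis \cite{SS}) or in variables with algebraic Cauchy transforms (Anderson \cite{And}). For variables with a dual system, Charlesworth and Shlyakhtenko \cite{CS} proved that a non-constant polynomial is not purely singular, and that it is absolutely continuous if it is homogeneous in each variable. Banna and Mai \cite{BM} obtained H\"older continuity of the distribution function, which does not exclude a singular part. The closest result to ours is due to Arizmendi, C\'ebron, Speicher and Yin \cite{ACSY}: among all tuples with given marginals, free tuples produce the smallest \emph{atoms}. We extend this to the whole singular part and to all positive times.

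\begin{teo}\label{poly}
Let $A_1,\dots,A_n\in\B$ be self-adjoint, with any joint distribution. Let $p$ be a self-adjoint non-commutative polynomial with complex coefficients, and let $\mu_t$ be the law of $p(U_{1,t}A_1U_{1,t}^*,\dots,U_{n,t}A_nU_{n,t}^*)$. Then, for all $t\in(0,\infty]$:
\begin{enumerate}
\item The measure $\mu_t^s$ lies below the law of $p(A_1',\dots,A_n')$, for every self-adjoint tuple in a tracial $W^*$-probability space with $\mu_{A_i'}=\mu_{A_i}$ for all $i$.
\item If no $\mu_{A_i}$ has a singular continuous part, neither has $\mu_t$. If the $A_i$ are projections, $\mu_t^s$ consists of finitely many atoms.
\item If every $\mu_{A_i}$ is absolutely continuous and $p$ is not constant, then $\mu_t$ is absolutely continuous.
\item If $n=2$ and $A_1,A_2$ are any non-scalar operators, then $\mu_t$ has no singular continuous part when $p$ is $x_1+x_2$, $x_1x_2+x_2x_1$ or $i(x_1x_2-x_2x_1)$.
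\end{enumerate}
\end{teo}

To our knowledge, (2) and (3) are new even for free variables. The idea of testing against commuting variables, which we use for (2) and (4), was applied to atoms in \cite{ACSY}.

Section 2 collects facts on Cauchy transforms, determinants and the free unitary Brownian motion. Section 3 sets up two standard tools, dual operators and linearization. Section 4 contains the proof of Theorem \ref{main}. Section 5 treats special cases and proves Theorems \ref{jacobi} and \ref{poly}.

\section{Preliminaries}
We state here the classical results on which the proofs depend.

\subsection{The Cauchy transform}
The following theorem is due to Poltoratski \cite{Pol}; see \cite{JL} for this version on the line. The first limit goes back to de la Vall\'ee Poussin.

\begin{teo}[\cite{Pol,JL}]\label{polt}
Let $\mu$ be a finite positive measure on $\R$, $g(z)=\int(y-z)^{-1}d\mu(y)$ and $r\in L^1(\mu)$. Then, for $\mu^s$-almost all $x$, as $\varepsilon\downarrow0$,
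\[
|g(x+i\varepsilon)|\to\infty\qquad\text{and}\qquad\frac1{g(x+i\varepsilon)}\int\frac{r(y)\,d\mu(y)}{y-x-i\varepsilon}\to r(x).
\]
\end{teo}

\subsection{Rank and determinant}
We measure dimensions of right $\A$-submodules of $\C^N\otimes L^2(\A)$ with the unnormalized trace $\Tr\otimes\tau$. For a matrix $T$ over $\A$, $\rk T$ is the dimension of the closure of its range. Ranks and dimensions of kernels do not change when $\A$ is enlarged. For square $T$, let
\[
\Lambda(T)=(\Tr\otimes\tau)(\log|T|)
\]
be the logarithm of the Fuglede--Kadison determinant. We use three properties (see \cite{Bro,HS}).
\begin{itemize}
\item $\Lambda(TT')=\Lambda(T)+\Lambda(T')$.
\item If $T$ is block triangular, $\Lambda(T)$ is the sum of the values of $\Lambda$ on the diagonal blocks.
\item If $z\mapsto T(z)$ is norm analytic, then $\Lambda(T(z))$ is subharmonic or identically $-\infty$.
\end{itemize}
The first two give, for $T_4$ invertible,
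\begin{equation}\label{schur}
\Lambda\begin{pmatrix}T_1&-T_2\\T_3&T_4\end{pmatrix}=\Lambda(T_4)+\Lambda(T_1+T_2T_4^{-1}T_3).
\end{equation}

\begin{lem}\label{radical}
Let $\mathfrak a$ be a subalgebra of $M_N(\C)$, not necessarily unital, and let
\[
\mathfrak n=\{y\in\mathfrak a:\Tr(yy')=0\text{ for all }y'\in\mathfrak a\}.
\]
If $K,K'\in\mathfrak a\otimes\A$ and $K-K'\in\mathfrak n\otimes\A$, then $\Lambda(1+K)=\Lambda(1+K')$.
\end{lem}
\begin{proof}
The space $\mathfrak n$ is a two-sided ideal of $\mathfrak a$. Each $y\in\mathfrak n$ satisfies $\Tr y^k=0$ for all $k\geq2$, so it is nilpotent. By Wedderburn's theorem, a power of $\mathfrak n$ is zero. The flag $\C^N\supset\mathfrak n\C^N\supset\mathfrak n^2\C^N\supset\dots\supset0$ is invariant under $\mathfrak a$, and $\mathfrak n$ acts as zero on its successive quotients. In an adapted basis, $1+K$ and $1+K'$ are therefore block triangular with the same diagonal blocks.
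\end{proof}

\subsection{The law of the free unitary Brownian motion}
Densities on the unit circle $\T$ are taken with respect to the normalized Lebesgue measure $m$.

\begin{teo}[\cite{Bia}]\label{biane}
For $t>0$, the law of $U_t$ has a continuous density $\rho_t$. Where it is positive, $\rho_t(e^{i\theta})=\Re z$ for a solution $z$ of $\frac{z-1}{z+1}e^{tz/2}=e^{i\theta}$.
\end{teo}

If $k=\Re z>1$, taking moduli gives $\frac{tk}2\leq\log\frac{k+1}{k-1}\leq\frac{2k}{k^2-1}$, where we used $2\log y\leq y-1/y$ for $y\geq1$. Hence
\begin{equation}\label{rho}
\|\rho_t\|_\infty\leq\sqrt{1+4/t}.
\end{equation}

\section{Setting and notations}
In this section and the next, $U=(U_1,\dots,U_n)$ are unitaries such that $\B,W^*(U_1),\dots,W^*(U_n)$ are free and the law of each $U_i$ has a density bounded by a constant $c$. We put
\[
\M=W^*(\B,U),\qquad X=F(U),\qquad \mu=\mu_U.
\]
The algebra $\M$ acts by left multiplication on $L^2(\M)$, with $\langle\xi,\eta\rangle=\tau(\eta^*\xi)$. We fix a tuple $V$ of unitaries. After replacing $\A$ by a free product amalgamated over $\B$, we may assume that $V$ lies in $\A$.

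The first lemma is the unitary form of Voiculescu's dual system \cite{Voi5}.

\begin{lem}\label{dual}
For each $i$ there is an operator $Y_i$ on $L^2(\M)$, with $0\leq Y_i\leq c$, which commutes with $\B$ and with $U_j$ for $j\neq i$, and satisfies
\[
[Y_i,U_i]\xi=\tau(\xi)U_i,\qquad\xi\in L^2(\M).
\]
\end{lem}
\begin{proof}
Let $\rho$ be the density of $U_i$ and $\mathscr D=W^*(U_i)$, so that $L^2(\mathscr D)=L^2(\rho\,dm)$. Let $P_+$ be the projection of $L^2(m)$ onto the closed span of $\zeta^k$, $k\geq1$, and set $Y_0h=P_+(\rho h)$. Then
\[
\langle Y_0h,h\rangle=\|P_+(\rho h)\|_{L^2(m)}^2\in[0,c\|h\|^2],\qquad [Y_0,\zeta]h=\zeta\int h\rho\,dm.
\]
The algebra $\mathscr C=W^*(\B,U_j:j\neq i)$ is free from $\mathscr D$. Let $\mathcal K$ be the closed span of $1$ and of the alternating products of centered elements of $\mathscr C$ and $\mathscr D$ whose last letter is in $\mathscr C$. By freeness, $w\otimes h\mapsto wh$ identifies $\mathcal K\otimes L^2(\mathscr D)$ with $L^2(\M)$. The algebra $\mathscr C$ preserves $\mathcal K$, so it acts on the first factor only. Likewise, $U_i$ acts on the first factor only on $(\mathcal K\ominus\C1)\otimes L^2(\mathscr D)$, and it acts as multiplication by $\zeta$ on $1\otimes L^2(\mathscr D)$. Thus $Y_i=I\otimes Y_0$ has the required properties.
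\end{proof}

Next we use the standard linearization of rational expressions (see e.g.\ \cite{MSY}). We choose a pencil which does not contain the $V_i^*$, and so is not self-adjoint.

\begin{lem}\label{lin}
There are matrices $\beta,\gamma,D_0$ over $\B$ and scalar matrices $d_i$ such that, for every tuple $V$ of unitaries, $D(V)=D_0+\sum_id_i\otimes V_i$ is invertible and $F(V)=\beta D(V)^{-1}\gamma$.
\end{lem}
\begin{proof}
A coefficient in $\B$ is represented with $D=1$. The element $V_i^{-1}$ is represented with $D=V_i$, and $V_i$ is the upper right entry of $\left(\begin{smallmatrix}1&-V_i\\0&1\end{smallmatrix}\right)^{-1}$. Sums are represented by direct sums, and products by
\[
\beta_1D_1^{-1}\gamma_1\,\beta_2D_2^{-1}\gamma_2=\begin{pmatrix}\beta_1&0\end{pmatrix}\begin{pmatrix}D_1&-\gamma_1\beta_2\\0&D_2\end{pmatrix}^{-1}\begin{pmatrix}0\\\gamma_2\end{pmatrix}.
\]
Multiplying $\beta$ and $\gamma$ by scalar vectors places an entry anywhere in a $q\times q$ matrix.
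\end{proof}

Define the $N\times N$ matrix
\[
L(z,V)=\begin{pmatrix}-zI_q&-\beta\\\gamma&D(V)\end{pmatrix}=L_0(z)+\sum_{i=1}^n\ell_i\otimes V_i,
\]
where $L_0(z)\in M_N(\B)$ and $\ell_i\in M_N(\C)$, and write $L(z)=L(z,U)$. The Schur complement of $D(V)$ is $F(V)-z$. Hence, for $x\in\R$ and $z\notin\R$,
\begin{align}
\dim\ker L(x,V)&=q\,\mu_V\{x\},\label{ker}\\
\Lambda(L(z,V))&=\Lambda(D(V))+q\int\log|y-z|\,d\mu_V(y),\label{pot}\\
L(z)^{-1}&=C+\Xi(X-z)^{-1}\Theta,\label{res}
\end{align}
where $C,\Xi,\Theta$ are matrices over $\M$ which do not depend on $z$. We denote by $\Xi_j$ the rows of $\Xi$ and by $\Theta_j$ the columns of $\Theta$.

For a normal linear functional $\varphi$ on $\M$, let
\[
G_\varphi(z)=(\id\otimes\varphi)(L(z)^{-1})\in M_N(\C).
\]
The matrix measure $E\mapsto(\id\otimes\varphi)(\Xi\one_E(X)\Theta)$ is absolutely continuous with respect to $\mu$. Let $r_\varphi$ be its density. The linear map $\varphi\mapsto r_\varphi$ is bounded from $\M_*$ to $L^1(\mu;M_N(\C))$, and
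\[
G_\varphi(z)=(\id\otimes\varphi)(C)+\int\frac{r_\varphi(y)}{y-z}\,d\mu(y).
\]
With $g$ the Cauchy transform of $\mu$, Theorem \ref{polt} gives
\begin{equation}\label{limit}
\lim_{\varepsilon\downarrow0}\frac{G_\varphi(x+i\varepsilon)}{g(x+i\varepsilon)}=r_\varphi(x)\qquad\text{for $\mu^s$-almost all }x.
\end{equation}
When $\varphi=\tau(a\,\cdot)$ with $a\in\M$, we write $G_a$ and $r_a$. These functionals are norm dense in $\M_*$.

\section{Analysis of the singular part of $F(U)$}
Theorem \ref{main} will follow from the next statement.

\begin{teo}\label{null}
For every Borel set $\Sigma\subset\R$ of Lebesgue measure zero, $\mu(\Sigma)\leq\mu_V(\Sigma)$.
\end{teo}

We begin with the atoms. The argument produces a shrunk subspace, as in the rank computations of \cite{MSY}.

\begin{pro}\label{atoms}
For every $x\in\R$, $\mu\{x\}\leq\mu_V\{x\}$.
\end{pro}
\begin{proof}
Let $\mathcal N\subset\C^N\otimes L^2(\M)$ be the kernel of $L(x)$, and put
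\[
\mathcal E=(\id\otimes\tau)(\mathcal N)\subset\C^N,\qquad\mathcal W=\sum_i\ell_i\mathcal E.
\]
If $v\perp\mathcal E$, then $v\otimes1\perp\mathcal N$. Since $\mathcal N$ is a right $\M$-module, $v\otimes L^2(\M)\perp\mathcal N$. Thus $\mathcal N\subset\mathcal E\otimes L^2(\M)$.

Let $\xi\in\mathcal N$ and $v=(\id\otimes\tau)(\xi)$. The vector $(I\otimes Y_i)\xi$ lies in $\mathcal E\otimes L^2(\M)$, and by Lemma \ref{dual},
\[
L(x)(I\otimes Y_i)\xi=-[I\otimes Y_i,L(x)]\xi=-\ell_iv\otimes U_i.
\]
The closure of $L(x)(\mathcal E\otimes L^2(\M))$ is a right $\M$-module, so it contains $\mathcal W\otimes L^2(\M)$.

Let $e_{\mathcal E},e_{\mathcal W}\in M_N(\C)$ be the projections onto $\mathcal E,\mathcal W$. The matrix $T=(1-e_{\mathcal W})L(x,V)e_{\mathcal E}$ does not depend on $V$, because $(1-e_{\mathcal W})\ell_ie_{\mathcal E}=0$. For any $V$,
\[
\dim\ker L(x,V)\geq\dim\mathcal E-\rk\big(L(x,V)e_{\mathcal E}\big)\geq\dim\mathcal E-\dim\mathcal W-\rk T.
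\]
By the two previous paragraphs, both inequalities are equalities for $V=U$. We conclude with \eqref{ker}.
\end{proof}

For the singular continuous part, we consider the spaces
\[
\mathfrak a(z)=\operatorname{span}\{G_a(z)\ell_i:a\in\M,\ 1\leq i\leq n\}\subset M_N(\C),\qquad z\notin\R.
\]
By density, $\mathfrak a(z)$ contains $G_\varphi(z)\ell_i$ for every $\varphi\in\M_*$. We shall see that $\mathfrak a(z)$ is an algebra, and that the singular spectrum of $X$ contributes only to the ideal which, by Lemma \ref{radical}, the determinant ignores.

\begin{lem}\label{product}
For $a,b\in\M$ and $1\leq i\leq n$, there is $\psi\in\M_*$ such that
\[
G_a(z)\ell_iG_b(z)=G_\psi(z)\qquad\text{for all }z\notin\R.
\]
In particular, $\mathfrak a(z)$ is an algebra.
\end{lem}
\begin{proof}
We have
\[
[I\otimes Y_i,L(z)^{-1}]=-L(z)^{-1}\big(\ell_i\otimes[Y_i,U_i]\big)L(z)^{-1}.
\]
Apply each entry of this identity to the vector $b$, and take the inner product with $a^*U_i$. For $y,y'\in\M$, Lemma \ref{dual} gives $\langle y[Y_i,U_i]y'b,a^*U_i\rangle=\tau(ay)\tau(by')$. The claim follows with $\psi(y)=-\langle[Y_i,y]b,a^*U_i\rangle$.
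\end{proof}

\begin{lem}\label{trace}
Let $a,b\in\M$, and assume that $G_b$ extends analytically across an open interval $J$. Then, for all $i,j$,
\[
\Tr\big(r_a(x)\ell_iG_b(x)\ell_j\big)=0\qquad\text{for $\mu^s$-almost all }x\in J.
\]
\end{lem}
\begin{proof}
Let $a'\in\M$. By Lemma \ref{product}, $(G_{a'}\ell_j)^2=G_{\psi'}\ell_j$ for some $\psi'\in\M_*$. Divide by $g^2$, and use \eqref{limit} and $|g|\to\infty$. This gives $(r_{a'}\ell_j)^2=0$, hence $\Tr(r_{a'}\ell_j)=0$, $\mu^s$-almost everywhere. Since $\varphi\mapsto r_\varphi$ is bounded, density yields
\begin{equation}\label{tr0}
\Tr(r_\varphi\ell_j)=0\quad\mu^s\text{-almost everywhere, for every }\varphi\in\M_*.
\end{equation}
Now write $G_a\ell_iG_b=G_\psi$ and divide by $g$. By \eqref{limit}, $r_a(x)\ell_iG_b(x)=r_\psi(x)$ for $\mu^s$-almost all $x\in J$. It remains to apply \eqref{tr0} to $\psi$.
\end{proof}

The next lemma provides enough functions $G_b$ that continue across the spectrum.

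\begin{lem}\label{basis}
Let $x_0\in\R$ with $\mu\{x_0\}=0$. There are an open interval $J\ni x_0$ and functions $E_k=G_{b_k}\ell_{i_k}$, $1\leq k\leq d$, with $b_k\in\M$, such that:
\begin{enumerate}
\item each $G_{b_k}$ extends analytically to $\Omega=(\C\setminus\R)\cup J$;
\item $E_1(z),\dots,E_d(z)$ is a basis of $\mathfrak a(z)$ for all non-real $z$ outside a closed discrete subset $Z$ of $\Omega$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $d$ be the maximum of $\dim\mathfrak a(z)$ over $\C\setminus\R$, attained at $z_0$. Choose a basis $G_{a_k}(z_0)\ell_{i_k}$ of $\mathfrak a(z_0)$. For an open interval $J\ni x_0$, let $f\in\M$ be the projection onto the orthogonal complement of the ranges of the $N$ rows $\Xi_j\one_J(X)$. Each of these has rank at most $q\mu(J)$, so
\[
\tau(1-f)\leq Nq\,\mu(J).
\]
Put $b_k=a_kf$. Since $f\Xi_j\one_J(X)=0$, formula \eqref{res} gives (1).

As $J$ shrinks to $x_0$, we have $\mu(J)\to0$, and so $G_{b_k}(z_0)\to G_{a_k}(z_0)$. Fix $J$ so small that the $E_k(z_0)$ are linearly independent. As $\Omega$ is connected, the $E_k(z)$ are then independent outside the zero set $Z$ of a non-zero analytic function on $\Omega$. For non-real $z$ they belong to $\mathfrak a(z)$, whose dimension is at most $d$. This proves (2).
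\end{proof}

\begin{pro}\label{local}
Let $x_0\in\R$ with $\mu\{x_0\}=0$. There are an open interval $J\ni x_0$ and a closed discrete subset $Z_0$ of $J$ such that every point of $J\setminus Z_0$ has a neighborhood in which all Lebesgue null Borel sets $\Sigma$ satisfy $\mu(\Sigma)\leq\mu_V(\Sigma)$.
\end{pro}
\begin{proof}
Take $J,\Omega,Z$ and $E_k$ from Lemma \ref{basis}.

\emph{Step 1: passing to the quotient by $\mathfrak n$.}
Let $s$ be the maximal rank on $\Omega$ of the symmetric matrix $(\Tr E_k(z)E_l(z))_{k,l}$. A symmetric matrix of rank $s$ has a non-zero principal minor of order $s$. After renumbering, we may thus assume that the leading minor of order $s$ is not identically zero. We add its zeros to $Z$ and set $Z_0=Z\cap J$. On $\Omega\setminus Z$ there are analytic functions $E^1,\dots,E^s$, with values in the span of $E_1,\dots,E_s$, such that $\Tr(E^kE_l)=\delta_{kl}$ for $k,l\leq s$.

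Let $z\notin\R\cup Z$. The trace form has rank $s$ on $\mathfrak a(z)$ and is non-degenerate on the span of $E_1(z),\dots,E_s(z)$. The orthogonal complement of this span is therefore the ideal $\mathfrak n(z)$ associated with $\mathfrak a(z)$ in Lemma \ref{radical}. Hence the map
\[
\pi_z(y)=\sum_{k\leq s}\Tr\big(yE_k(z)\big)E^k(z)
\]
satisfies $y-\pi_z(y)\in\mathfrak n(z)$ for all $y\in\mathfrak a(z)$.

Write $L(z)^{-1}L(z,V)=1+K(z)$, so that
\[
K(z)=\sum_iL(z)^{-1}\big(\ell_i\otimes(V_i-U_i)\big).
\]
Every slice $(\id\otimes\varphi)(L(z)^{-1}\ell_i)$ lies in $\mathfrak a(z)$, so $K(z)\in\mathfrak a(z)\otimes\A$. Put $K^\circ(z)=(\pi_z\otimes\id)K(z)$. Explicitly,
\[
K^\circ(z)=\sum_{i}\sum_{k\leq s}E^k(z)\otimes T_{ik}(z)(V_i-U_i),\qquad T_{ik}(z)=(\Tr\otimes\id)\big(L(z)^{-1}\ell_iE_k(z)\big).
\]
By Lemma \ref{radical} and \eqref{pot},
\begin{equation}\label{ratio}
\Lambda(1+K^\circ(z))=\Lambda(1+K(z))=q\int\log|y-z|\,d(\mu_V-\mu)(y)+\text{const}.
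\end{equation}

\emph{Step 2: the singular spectrum gives no singularity to $K^\circ$.}
Let $O$ be an open disc centered at a point of $J\setminus Z_0$, with closure in $\Omega\setminus Z$. Let $\Sigma\subset O\cap\R$ be a Lebesgue null Borel set and $e=\one_\Sigma(X)$. Fix $i,k$ and put $h=\ell_iE_k$. By \eqref{res},
\[
T_{ik}(z)=\sum_{j,l}h_{lj}(z)\Big(C_{jl}+\Xi_j(1-e)(X-z)^{-1}\Theta_l+\Xi_je(X-z)^{-1}\Theta_l\Big).
\]
We claim that the sum of the terms containing $e(X-z)^{-1}$ extends analytically to $O$. Consider
\[
w(z)=\sum_{j,l}\Xi_j\,(\one_\Sigma h_{lj})(X)\,(X-z)^{-1}\Theta_l\in\M.
\]
The restriction of $\mu$ to $\Sigma$ is singular. So, for each $a\in\M$, Lemma \ref{trace} gives
\[
\tau(aw(z))=\int_\Sigma\frac{\Tr(r_a(y)h(y))}{y-z}\,d\mu(y)=0.
\]
Thus $w(z)=0$. Subtracting $w(z)$, the sum in question becomes
\[
\sum_{j,l}\Xi_j\,\phi_{lj,z}(X)\,\Theta_l,\qquad\phi_{lj,z}(y)=\one_\Sigma(y)\frac{h_{lj}(z)-h_{lj}(y)}{y-z}.
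\]
This is norm analytic in $z\in O$, since $h$ is analytic near $\overline O$. The claim follows.

\emph{Step 3: subharmonicity.}
Let $\Gamma(z)=(X-z)(1-e)+e$. For $z\notin\R$,
\[
(1-e)(X-z)^{-1}=(1-e)\Gamma(z)^{-1},\qquad\Lambda(\Gamma(z))=q\int_{\R\setminus\Sigma}\log|y-z|\,d\mu(y).
\]
By Step 2, $1+K^\circ$ is the sum of an analytic function on $O$ and of finitely many terms of the form (analytic)$\,\cdot\,\Gamma^{-1}\cdot\,$(analytic). So there are an integer $\kappa$ and matrices $M_1,M_2,M_3$ over $\A$, norm analytic on $O$, such that
\[
1+K^\circ(z)=M_1(z)+M_2(z)\big(I_\kappa\otimes\Gamma(z)\big)^{-1}M_3(z),\qquad z\in O\setminus\R.
\]
By \eqref{schur} and \eqref{ratio}, for $z\in O\setminus\R$,
\[
\Lambda\begin{pmatrix}M_1(z)&-M_2(z)\\M_3(z)&I_\kappa\otimes\Gamma(z)\end{pmatrix}=q\int\log|y-z|\,d\sigma(y)+\text{const},\qquad\sigma=\mu_V-\mu+\kappa\,\mu|_{\R\setminus\Sigma}.
\]
The left-hand side is subharmonic on the whole disc $O$. The right-hand side is locally integrable, and its distributional Laplacian is $2\pi q\sigma$. The two sides agree almost everywhere in $O$, so $\sigma$ is a positive measure on $O\cap\R$. In particular $0\leq\sigma(\Sigma)=\mu_V(\Sigma)-\mu(\Sigma)$.
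\end{proof}

\begin{proof}[Proof of Theorem \ref{null}]
By Proposition \ref{atoms}, we may assume that $\Sigma$ contains no atom of $\mu$. Then $\Sigma$ is covered by countably many of the intervals $J$ of Proposition \ref{local}. The union of the corresponding sets $Z_0$ is countable, so it meets $\Sigma$ in a $\mu$-null set. The rest of $\Sigma$ is a countable disjoint union of Borel sets, each contained in one of the neighborhoods given by Proposition \ref{local}. Summing the inequalities gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{biane}, Theorem \ref{null} applies to $U=\mathbf U_t$ for $t\in(0,\infty)$, and it also applies to Haar unitaries. Since $\mu_t^s$ is the restriction of $\mu_t$ to a Lebesgue null set, we get $\mu_t^s\leq\mu_V$, and hence $\mu_t^s\leq\mu_V^s$. Taking $V=\mathbf U_\infty$ gives $\mu_t^s\leq\mu_\infty^s$. Exchanging the roles of $t$ and $\infty$ gives equality.
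\end{proof}

\begin{rem}\rm
The example $F(u)=uAu^*$ shows that $\mu_\infty^s$ may be singular continuous. It also shows that, in this generality, the density of $\gamma_t$ need be neither bounded nor continuous.
\end{rem}

\section{Special cases}
We now choose the comparison operators so as to describe $\mu_\infty^s$, and we end with the case of two projections.

\subsection{Polynomials in liberated variables}
We keep the notations of Theorem \ref{poly}. Let $f:\R^n\to\R$ be the polynomial obtained by evaluating $p$ at commuting variables.

\begin{proof}[Proof of Theorem \ref{poly} (1)--(3)]
By Theorem \ref{main}, $\mu_t^s=\mu_\infty^s$. At $t=\infty$ the conjugated variables are free, so $\mu_\infty$ depends only on the marginals $\mu_{A_i}$. We may therefore replace the $A_i$ by the $A_i'$, and $\B$ by the algebra they generate. Then (1) is Theorem \ref{main} with $V=(1,\dots,1)$. In particular,
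\begin{equation}\label{coupling}
\mu_t^s\leq f_*\pi\quad\text{for every probability measure $\pi$ on $\R^n$ with marginals }\mu_{A_1},\dots,\mu_{A_n}.
\end{equation}

For (2), take for $\pi$ the product measure. It is a countable sum of measures, each of which is a point mass in some coordinates and absolutely continuous in the others. A real polynomial on $\R^k$ is either constant or has a non-zero gradient almost everywhere. In the second case it maps absolutely continuous measures to absolutely continuous measures. Hence $f_*\pi$ has no singular continuous part, and neither has $\mu_t$. For projections, $f_*\pi$ has finite support.

For (3), a non-constant self-adjoint polynomial in free variables without atoms has no atom, by \cite{SS}. Together with (2), this gives $\mu_t^s=\mu_\infty^s=0$.
\end{proof}

\subsection{Two variables with arbitrary laws}
For $n=2$, the hypothesis on the marginals can be replaced by a mild one on $f$. We use a theorem of Strassen \cite[Theorem 11]{Str}. Let $\alpha_1,\alpha_2$ be probability measures on compact metric spaces, and let $H$ be a closed subset of the product. If no probability measure with marginals $\alpha_1,\alpha_2$ is concentrated on $H$, then there is a compact rectangle $C_1\times C_2$, disjoint from $H$, with $\alpha_1(C_1)+\alpha_2(C_2)>1$.

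\begin{pro}\label{two}
Let $n=2$. Assume that the polynomials $f(\cdot,y)$, $y\in\operatorname{sp}(A_2)$, are not all equal, and that the polynomials $f(y,\cdot)$, $y\in\operatorname{sp}(A_1)$, are not all equal. Then $\mu_t^s$ is purely atomic for every $t\in(0,\infty]$.
\end{pro}
\begin{proof}
We show that the support of $\mu_t^s$ is countable. Let $x$ belong to it, and regard $\alpha_i=\mu_{A_i}$ as a measure on its support $\operatorname{sp}(A_i)$. By \eqref{coupling}, no coupling is concentrated on $\{|f-x|\geq1/k\}$. Strassen's theorem gives non-empty compact sets $C_1^k,C_2^k$ with
\[
|f-x|<1/k\ \text{ on }C_1^k\times C_2^k,\qquad\alpha_1(C_1^k)+\alpha_2(C_2^k)>1.
\]
Along a subsequence, they converge in the Hausdorff metric to non-empty compact sets $C_1,C_2$. Then $f=x$ on $C_1\times C_2$ and $\alpha_1(C_1)+\alpha_2(C_2)\geq1$.

If both terms are positive, $x$ is one of the countably many atoms of $f_*(\alpha_1\otimes\alpha_2)$. If $\alpha_1(C_1)=0$, then $C_2=\operatorname{sp}(A_2)$. Fix once and for all $y,y'\in\operatorname{sp}(A_2)$ with $f(\cdot,y)\neq f(\cdot,y')$. Any $v\in C_1$ is one of the finitely many roots of $f(\cdot,y)-f(\cdot,y')$, and $x=f(v,y)$. This leaves finitely many values of $x$. The case $\alpha_2(C_2)=0$ is symmetric.
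\end{proof}

\begin{proof}[Proof of Theorem \ref{poly} (4)]
Proposition \ref{two} applies to $f=x_1+x_2$ and to $f=2x_1x_2$. For the commutator $f=0$, and \eqref{coupling} gives $\mu_t^s\leq\delta_0$.
\end{proof}

\subsection{Two positive operators}
We prove the first assertion of Theorem \ref{jacobi}. Apply Theorem \ref{main} to $F(u)=A^{1/2}uBu^*A^{1/2}$. It gives $\mu_t^s=(\mu_A\boxtimes\mu_B)^s$. This measure is purely atomic by Proposition \ref{two}, used at $t=\infty$ with $A_1=A^{1/2}$, $A_2=B$ and $p=x_1x_2x_1$; this recovers a result of \cite{Ji}.

The atoms of $\mu_A\boxtimes\mu_B$ were found by Belinschi \cite{Bel1}. The mass at $0$ is $\max\{\mu_A\{0\},\mu_B\{0\}\}$. A point $x>0$ is an atom if and only if $x=ab$ with $\mu_A\{a\}+\mu_B\{b\}>1$, and its mass is then $\mu_A\{a\}+\mu_B\{b\}-1$. This is the announced formula.

\subsection{Two projections}
As in \cite{Ham}, we pass to the symmetries $R=2P-1$ and $S=2Q-1$. The following estimate is a commutator argument in the style of Putnam \cite{Put}.

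\begin{pro}\label{bound}
Let $U$ be a unitary, free from $\{R,S\}$, whose law has a density bounded by $c$. Then the law $\nu$ of $W=RUSU^*$ has a density bounded by $c$ on $\T\setminus\{\pm1\}$.
\end{pro}
\begin{proof}
Put $\widetilde S=USU^*$. For $T=R$ or $T=\widetilde S$ we have $TWT=W^*$. So $T$ exchanges the spectral projections $e_\pm$ of $W$ associated with the two open half circles, and $e_\pm Te_\pm=0$. Hence
\begin{equation}\label{flip}
\tau(Rh(W))=\tau(\widetilde Sh(W))=0\quad\text{for every bounded Borel function $h$ vanishing at }\pm1.
\end{equation}
Let $Y$ be given by Lemma \ref{dual} with $\B=W^*(R,S)$, and write $\Pi_a=\langle\cdot,a\rangle a$. Then $U^*YU=Y+\Pi_1$ and $UYU^*=Y-\Pi_U$. Since $Y$ commutes with $R$ and $S$,
\[
W^*YW=US(Y+\Pi_1)SU^*=Y-\Pi_U+\Pi_{US}.
\]
For a Borel set $E\subset\T\setminus\{\pm1\}$ and $k\in\mathbb Z$, let $\xi_k=W^k\one_E(W)U$. We have $\langle\xi_k,U\rangle=\int_E\zeta^kd\nu$, and $\langle\xi_k,US\rangle=0$ by \eqref{flip}. Therefore
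\[
\langle Y\xi_k,\xi_k\rangle-\langle Y\xi_{k+1},\xi_{k+1}\rangle=\Big|\int_E\zeta^kd\nu\Big|^2.
\]
As $0\leq\langle Y\xi_k,\xi_k\rangle\leq c\,\nu(E)$, summing over $k$ gives
\[
\sum_{k\in\mathbb Z}\Big|\int_E\zeta^kd\nu\Big|^2\leq c\,\nu(E).
\]
By Parseval's identity, $\nu$ has a density $\kappa\in L^2(m)$ on $\T\setminus\{\pm1\}$, and $\int_E\kappa^2dm\leq c\int_E\kappa\,dm$ for all $E$. Taking $E=\{\kappa>c\}$ shows that $\kappa\leq c$ almost everywhere.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{jacobi}]
Take $U=U_t$, and let $\kappa_t(\theta)$ be the density of $\nu$ at $e^{i\theta}$. The operator $(2+W+W^*)/4$ commutes with $P$, and its product with $P$ is $PU_tQU_t^*P$. Since $P=(1+R)/2$, \eqref{flip} gives, for Borel sets $E\subset(0,1)$,
\[
\mu_t(E)=\tau\Big(P\,\one_E\Big(\frac{2+W+W^*}4\Big)\Big)=\frac12\,\nu\{e^{i\theta}:\cos^2(\theta/2)\in E\}.
\]
The measure $\nu$ is invariant under conjugation, so the change of variable $x=\cos^2(\theta/2)$ yields the density in \eqref{hamdi}. Proposition \ref{bound} and \eqref{rho} give $\|\kappa_t\|_\infty\leq\sqrt{1+4/t}$.
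\end{proof}

\begin{rem}\rm
When $P=Q$ has trace $1/2$, one has $\kappa_t=\rho_{2t}$ (see \cite[Section 5.1]{Ham}). By Theorem \ref{biane}, $\rho_{2t}(1)\sim\sqrt{2/t}$ as $t\to0$, while $\rho_{2t}(1)\to1$ as $t\to\infty$. Our bound is therefore asymptotically exact for large $t$, and asymptotically within a factor $\sqrt2$ of the best uniform bound for small $t$. We have not determined the best constant at fixed $t$.
\end{rem}

\end{document}
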